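\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\X{\mathcal{X}}
\def\Zb{\overline{\mathcal{Z}}}
\def\cx{\mathsf{c}}
\def\eps{\varepsilon}

\begin{document}

\title[Tree-indexed walks conditioned to stay positive]{Non-symmetric tree-indexed random walks\\ conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a centered random walk indexed by a critical Galton--Watson tree with $n$ vertices, on the event that all its positions are nonnegative. The offspring law has finite variance and the steps need not be symmetric. When the steps have a finite fourth moment, we show that this event has probability asymptotic to a constant times $1/n$, and that the conditioned walk converges to the conditioned Brownian snake. This convergence was known for symmetric steps, by a theorem of Le Gall. More generally, among all step laws for which the unconditioned walk converges to the Brownian snake, we give a necessary and sufficient condition for the conditioned convergence, and we show that it can fail.
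\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model}

Let $T$ be a plane Galton--Watson tree with offspring variable $\xi$, and put independent copies of a real random variable $X$ on its edges. The label $\ell(w)$ of a vertex $w$ is $x$ plus the sum of the steps between the root and $w$. We write $\Pb_x$ for the law of this labelled tree, and $\Pb^n_x$ for its law given that $T$ has $|T|=n$ vertices.

Throughout the paper the law of $\xi$ is aperiodic,
$$\E[\xi]=1,\qquad \sigma^2=\mathrm{Var}(\xi)\in(0,\infty),\qquad \E[X]=0,\qquad \eta^2=\E[X^2]>0,$$
and
\begin{equation}\label{H}
\lim_{y\to\infty}y^4\,\Pb(|X|>y)=0.
\end{equation}
Condition \eqref{H} is exactly what is needed for the labelled tree to converge to the Brownian snake, see Janson \& Marckert \cite{JM} and Marzouk \cite{Mar}. Let $\A$ be the event that all labels are nonnegative. For $x\ge0$, we want to know the size of
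$$p_n(x)=\Pb^n_x(\A)$$
and the shape of the tree under $\overline\Pb{}^n_x=\Pb^n_x(\,\cdot\mid\A)$.

For an ordinary random walk such questions are classical, and a finite variance is enough to obtain the Brownian meander in the limit, see Bolthausen \cite{Bol}. For trees, the first results concern the well-labelled trees which code planar quadrangulations, and a few other families with explicit generating functions \cite{BDG,BM}. Chassaing \& Durhuus \cite{CD} used explicit formulas to find the local limit of well-labelled trees.

The general result in this direction is due to Le Gall \cite{LG}. He assumed that $X$ is \emph{symmetric} and that $\xi$ has exponential moments. He proved that the probability of staying positive lies between two multiples of $1/n$, and that the conditioned tree converges to the conditioned Brownian snake of Le Gall \& Weill \cite{LGW}. His proof re-roots the tree at its smallest label. This operation reverses the steps along one branch, which is why symmetry is required. The extensions to multitype trees by Weill \cite{We} and Miermont \& Weill \cite{MW} follow the same method.

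To our knowledge, neither the order of $p_n(x)$ nor the scaling limit was known for general non-symmetric steps. We obtain both below, with no exponential moments. It turns out that symmetry can be dropped when $X$ has a fourth moment, but not under \eqref{H} alone.

\subsection{Statement of the results}

For a labelled tree with $n$ vertices, let $\mathsf H(t)$ and $\mathsf L(t)$, $0\le t\le 2n-2$, be the height and the label at time $t$ of the contour exploration, interpolated linearly. Set $a_n=\eta\,(2/\sigma)^{1/2}n^{1/4}$ and
$$\X=\Big(\frac{\sigma}{2\sqrt n}\,\mathsf H((2n-2)t),\ \frac1{a_n}\,\mathsf L((2n-2)t)\Big)_{t\in[0,1]}\in\mathcal C([0,1],\R^2).$$
Let $\mathbf e$ be a normalized Brownian excursion. Given $\mathbf e$, let $Z$ be the continuous centered Gaussian process with covariance $\min_{[s,t]}\mathbf e$. For $r>0$, put $\varphi(r)=\Pb(\min Z>-r)$, and let $\Zb_r$ have the law of $(\mathbf e,r+Z)$ given $\{\min Z>-r\}$. We shall use three known facts.
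\begin{itemize}
\item Under $\Pb^n_0$, the process $\X$ converges in law to $(\mathbf e,Z)$ \cite[Theorem 1]{Mar}.
\item The variable $\min Z$ has a density \cite{BM}.
\item As $r\downarrow0$, the process $\Zb_r$ converges in law to a process $\Zb$, the conditioned Brownian snake, and \cite[Theorem 1.1]{LGW}
\begin{equation}\label{LGW}
\varphi(r)\sim\tfrac2{21}\,r^4.
\end{equation}
\end{itemize}
The first two facts show that, if $n\to\infty$ and $y/a_n\to r>0$, then
\begin{equation}\label{macro}
p_n(y)\to\varphi(r),\qquad\text{and under $\overline\Pb{}^n_y$, $\X$ converges in law to $\Zb_r$.}
\end{equation}
Our first theorem characterizes the convergence when the root stays fixed.

\begin{theorem}\label{T1}
For $x\ge0$, the following assertions are equivalent.
\begin{enumerate}
\item Under $\overline\Pb{}^n_x$, the process $\X$ converges in law to $\Zb$.
\item $\Pb(X>n^{1/4})=o(p_n(x))$ as $n\to\infty$.
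\end{enumerate}
When they hold, the sequence $p_n(x)$ is regularly varying with index $-1$.
\end{theorem}

Thus the only obstruction is that the tree may escape from the boundary by one large step. The next theorem rules this out under a moment condition on $X_-=\max(-X,0)$, and gives the exact asymptotics. We write $X_+=\max(X,0)$.

\begin{theorem}\label{T2}
Assume that $\E[X_-^4]<\infty$. Then the assertions of Theorem \ref{T1} hold for every $x\ge0$. Moreover:
\begin{enumerate}
\item If $\E[X_+^4]<\infty$, there is a function $h>0$, with $h(x)\sim x^4$ as $x\to\infty$, such that
$$p_n(x)\sim\frac{\sigma^2}{42\,\eta^4}\,\frac{h(x)}{n}\qquad(n\to\infty).$$
\item If $\E[X_+^4]=\infty$, there is a function $h_0>0$ such that
$$p_n(x)\sim\frac{\sigma^2}{42\,\eta^4}\,\frac{h_0(x)}{n}\;\E[\min(X_+^4,n)]\qquad(n\to\infty).$$
\end{enumerate}
\end{theorem}

Formulas for $h$ and $h_0$ are given in Section \ref{S4}. As an example, take a finite set $\mathcal S\neq\{0\}$ of integers with zero sum. By Point (1), the number of plane trees with $n$ vertices, root label $0$, increments in $\mathcal S$ and nonnegative labels is asymptotic to $c\,(4|\mathcal S|)^n n^{-5/2}$ for some $c>0$. Point (1) also extends the local limit theorem of \cite{CD}. Let $u(x)=\Pb_x(\A^c)$, and let $|w|$ be the generation of $w$.

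\begin{corollary}\label{C3}
Assume that $\E[X^4]<\infty$ and fix $j\ge1$. Under $\overline\Pb{}^n_x$, the law of the labelled tree up to generation $j$ converges in total variation. The limit has density
$$D_j=\frac{1_{\{\ell(w)\ge0\text{ for all }|w|\le j\}}}{h(x)}\sum_{|w|=j}h(\ell(w))\prod_{|w'|=j,\,w'\ne w}\big(1-u(\ell(w'))\big)$$
with respect to its law under $\Pb_x$.
\end{corollary}

The last theorem concerns the steps which are not covered by Theorem \ref{T2}.

\begin{theorem}\label{T4}
\begin{enumerate}
\item If $X$ is symmetric, the assertions of Theorem \ref{T1} hold for every $x\ge0$.
\item Assume that $\E[\xi^3]<\infty$. There is a centered step law satisfying \eqref{H} and $\E[X_+^4]<\infty$ for which, for every $x\ge0$, the assertions of Theorem \ref{T1} fail and $\liminf n\,p_n(x)=0$.
\end{enumerate}
\end{theorem}

Point (1) extends Le Gall's theorem to all offspring laws with finite variance. (In \cite{LG} the labels off the root are required to be strictly positive. We use weak inequalities throughout.)

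\subsection{An integral equation}\label{S13}

We write $Pf(y)=\E[f(y+X)]$. Functions defined on $[0,\infty)$ are extended by $0$ to $(-\infty,0)$. The letters $c,C$ denote positive constants depending only on the laws of $\xi$ and $X$, unless stated otherwise. We recall the classical estimates $\Pb(|T|=n)\sim cn^{-3/2}$ and $\Pb(T\text{ has height}\ge j)\le C/j$.

Let $g(s)=\E[s^\xi]$ and, for $t\in[0,1]$,
$$\Gamma(t)=1-g(1-t),\qquad \psi(t)=t-\Gamma(t).$$
The function $u$ is positive, nonincreasing, tends to $0$ at $+\infty$, and equals $1$ on $(-\infty,0)$. Conditioning on the first generation gives
\begin{equation}\label{equ}
u=\Gamma(v)\quad\text{on }[0,\infty),\qquad\text{where }v=Pu .
\end{equation}
To linearize this equation, define on $[0,\infty)$
$$\kappa=\Gamma'(v),\qquad k=1-\kappa=\psi'(v),\qquad Qf=\kappa\,Pf,\qquad G=\sum_{j\ge0}Q^j .$$
The function $\kappa$ is nondecreasing, with values in $(0,1)$. Let $(S_j)$ be a random walk with steps distributed as $X$, started from $x$ under $\Pb_x$, and let $\Pi_j=\prod_{i<j}\kappa(S_i)$. Then $Q^jf(x)=\E_x[\Pi_jf(S_j)]$. So $G$ is the potential operator of the walk killed below $0$, and with probability $k(y)$ at a point $y\ge0$.

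This killed walk describes the branches of a nonnegative tree, through the usual spine decomposition. A \emph{context} $\cx$ is a labelled tree with a distinguished leaf, the \emph{hole}. Its \emph{spine} is the path from the root to the hole. We write $y=y(\cx)$ for the label of the hole and $m=m(\cx)$ for the number of other vertices. If $T$ has root label $y$, then $\cx\oplus T$ is the tree obtained by grafting $T$ on the hole.

Erasing the strict descendants of a vertex $w\in T$ produces a context $\cx(w)$. Let $N_x$ be the measure $\E_x[\sum_{w\in T}\delta_{\cx(w)}]$, restricted to contexts with nonnegative labels. By the branching property, given $\cx(w)$, the subtree rooted at $w$ has law $\Pb_y$.

Consider a spine vertex with label $z$ and $d$ children. There are $d$ choices for its child on the spine. The other $d-1$ children carry \emph{side trees}, which are all nonnegative with probability $(1-v(z))^{d-1}$. Averaging over $d$ gives the weight $\kappa(z)$. Hence, under $N_x$, the labels of a spine of length $j$ are distributed as $(S_0,\dots,S_j)$ with weight $\Pi_j1_{\{S_j\ge0\}}$. In particular $N_x$ has mass $G1(x)$. Moreover, given the spine, the mean of the sum of a functional $F\ge0$ over the side trees of a spine vertex with label $z$ is
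\begin{equation}\label{side}
\frac{g''(1-v(z))}{\kappa(z)}\,\E\big[\E_{z+X}[F;\A]\big]\le C\,\E\big[\E_{z+X}[F;\A]\big].
\end{equation}

Let $f_n(x)=\Pb_x(\A,\,|T|=n)$. For $y\ge 0$, define $\alpha_i(y)$ and $\gamma_l(y)$ by
$$\alpha_i(y)=i\,Pf_i(y),\qquad \sum_{l\ge0}\gamma_l(y)s^l=g''\Big(\sum_{i\ge1}Pf_i(y)s^i\Big).$$

\begin{lemma}\label{L5}
For $x\ge0$, we have $\sum_nnf_n(x)\le G1(x)$ and
\begin{equation}\label{eqf}
n^2f_n(x)=\int b_{n-m}(y)\,N_x(d\cx),
\end{equation}
where $b_N=0$ for $N\le0$ and, for $N\ge1$,
$$b_N=(2N-1)f_N+\sum_{i+i'+l=N-1}\alpha_i\,\alpha_{i'}\,\gamma_l .$$
\end{lemma}

\begin{proof}
Marking one vertex and cutting the tree there gives $\sum_nnf_n(x)=\int(1-u(y))\,dN_x$, whence the first claim. For the second, mark an ordered pair of vertices and cut at their most recent common ancestor. It remains to count, in a nonnegative tree with $N$ vertices, the pairs whose most recent common ancestor is the root. There are $2N-1$ pairs containing the root. The other pairs lie in the subtrees of two distinct children, of sizes $i$ and $i'$, while the remaining subtrees have total size $l$.
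\end{proof}

The proofs are organized as follows.
\begin{enumerate}[$i)$]
\item We estimate $k$ from \eqref{equ}, and deduce bounds on $G$ and on $b_N$.
\item These bounds turn \eqref{eqf} into an equation which links $p_n(x)$ to the values of $p_{n-m}$ at a level $R$ of order $n^{1/4}$.
\item We pass to the limit in this equation, which leaves only a question about the killed walk.
\end{enumerate}
Equation \eqref{equ} and its Feynman--Kac form were studied by Lalley \& Shao \cite{LS}. The technique of inverting the linear part of such an equation by a potential kernel, after a priori bounds, is used by Profeta \cite{Pro} for branching L\'evy processes. The idea of restarting the tree at a small macroscopic level, in order to apply \eqref{macro}, is Le Gall's \cite{LG}.

\section{A priori estimates}

\subsection{The killing rate}

Let $\rho(t)=2/(t^{1/4}+t^{-1/4})$ and, for $y>0$,
$$\eps(y)=\int_0^\infty\rho(y/t)\,t^3\,\Pb(X<-t)\,dt+\E\big[\xi^2\rho(y/\sqrt\xi);\,\xi\ge1\big].$$
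By \eqref{H} and dominated convergence, $\eps(y)\to0$ as $y\to\infty$. Directly from the definition, for $y\ge1$,
\begin{equation}\label{eps}
|y\eps'(y)|\le\tfrac14\eps(y),\quad |y^2\eps''(y)|\le\tfrac12\eps(y),\quad y^{-1/4}+y^4\,\Pb(X<-y/2)\le C\eps(y).
\end{equation}
By Fubini's theorem,
\begin{equation}\label{dini}
\int_1^\infty\eps(y)\,\frac{dy}y<\infty\qquad\text{if }\E[X_-^4]<\infty .
\end{equation}
The first estimate below is known: see \cite{LS}, and Leh\'ericy \cite{Leh} for minimal assumptions. We need the error term in the second one.

\begin{lemma}\label{L6}
As $y\to\infty$,
$$u(y)\sim\frac{6\eta^2}{\sigma^2y^2}\qquad\text{and}\qquad k(y)=\frac{6\eta^2}{y^2}\big(1+O(\eps(y))\big).$$
\end{lemma}

\begin{proof}
\emph{A comparison principle.} Let $u_1,u_2:\R\to[0,1]$ be measurable. Assume that $u_1\le\Gamma(Pu_1)$ and $u_2\ge\Gamma(Pu_2)$ on a set $I$, and that $u_1\le u_2$ outside $I$. Then $u_1\le u_2$ everywhere. Indeed, $\Gamma$ is increasing and concave with $\Gamma(0)=0$, so $D=\sup(u_1-u_2)_+$ satisfies $D\le\Gamma(D)$. This forces $D=0$.

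\emph{An approximate solution.} Let $\chi(t)=2\psi(t)/t^2=2\int_0^1(1-s)g''(1-st)\,ds$, so that $\chi(0+)=\sigma^2$. For $t\le1/2$ and $i=1,2$,
\begin{equation}\label{chi}
t^i|\chi^{(i)}(t)|\le C\,\E\Big[\xi^2\!\int_0^1(\xi st)^ie^{-\xi st}ds\Big]\le C\,\E\Big[\xi^2\min\Big(\xi t,\frac1{\xi t}\Big)\Big]\le C\eps(t^{-1/2}).
\end{equation}
Set $U(y)=6\eta^2/(y^2\chi(y^{-2}))$. By \eqref{chi},
$$\frac{yU'}U=-2+O(\eps),\qquad\frac{y^2U''}U=6+O(\eps),\qquad\frac{\psi(U)}U=\frac{3\eta^2+O(\eps)}{y^2}.$$
For $A\ge1$, put
$$U_\pm=U\,(1+A\eps)^{\pm1},\qquad\theta=\frac{A\eps}{1+A\eps}.$$
In the rest of the proof $y_0$ is large, and neither $y_0$ nor the constants depend on $A$.

By \eqref{eps}, on $[y_0/2,\infty)$ the functions $U_\pm$ decrease and satisfy $|y^2U_\pm''/U_\pm-6|\le C\eps+2\theta$. The logarithmic derivatives of $U_\pm$, $\eps$ and $\theta$ are $O(1/y)$, and $\E|X|^3<\infty$. Taylor's formula therefore gives, for $y\ge y_0$,
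\begin{equation}\label{taylor}
\E\big[U_\pm(y+X);|X|\le y/2\big]=U_\pm(y)\Big(1+\frac{3\eta^2+\zeta_\pm}{y^2}\Big),\qquad|\zeta_\pm|\le C\eps+\eta^2\theta .
\end{equation}
The function $\psi(t)/t$ increases, and its derivative tends to $\sigma^2/2$ at $0$. Since $U_+\ge U(1+\theta)$ and $U_-=U(1-\theta)$, we get for $y\ge y_0$
\begin{equation}\label{react}
\frac{\psi(U_+)}{U_+}\ge\frac{3\eta^2-C\eps+2\eta^2\theta}{y^2}\ \ \text{if }U_+\le1,\qquad
\frac{\psi(U_-)}{U_-}\le\frac{3\eta^2+C\eps-2\eta^2\theta}{y^2}.
\end{equation}
As $\theta\ge\frac12\min(A\eps,1)$, we can choose $y_0$ and then $A$ so that $\eta^2\theta$ exceeds any prescribed multiple of $\eps$ on $[y_0,\infty)$. We also take $A$ so large that $U_+\ge1$ and $U_-\le u$ on $[y_0/2,y_0]$.

\emph{The upper bound.} Let $\overline U=\min(1,U_+)$ on $[y_0/2,\infty)$ and $\overline U=1$ elsewhere. Take $y$ with $\overline U(y)<1$. The steps with $|X|>y/2$ contribute to $P\overline U(y)$ at most
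$$\Pb(X<-y/2)+U_+(y)\,\Pb(X>y/2)\le C\eps(y)\,U_+(y)\,y^{-2}.$$
Hence \eqref{taylor} and \eqref{react} give $P\overline U\le\overline U+\psi(\overline U)$ at $y$. Since $\psi$ is nonnegative and increasing, this implies $\Gamma(P\overline U)\le\overline U$ at $y$. By comparison, $u\le\overline U$.

\emph{The lower bound.} Let $\underline U=U_-$ on $[y_0/2,\infty)$ and $\underline U=0$ elsewhere. For $y\ge y_0$, \eqref{taylor} shows that $P\underline U(y)$ is at least
$$W=U_-\big(1+y^{-2}(3\eta^2-C\eps-\eta^2\theta)\big).$$
Since $\psi(W)/W=\psi(U_-)/U_-+O(y^{-4})$, \eqref{react} gives
$$\Gamma(W)\ge U_-\big(1+y^{-2}(\eta^2\theta-C\eps)\big)\ge U_-.$$
By comparison, $u\ge\underline U$.

We have proved that $u=U(1+O(\eps))$. By \eqref{equ}, $v=u(1+O(y^{-2}))$. It remains to insert this in $k=v\chi(v)+\frac12v^2\chi'(v)$ and to use \eqref{chi}.
\end{proof}

Applying the lemma to $-X$, we also see that
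\begin{equation}\label{max}
\Pb_0\Big(\max_{w\in T}\ell(w)>y\Big)\le Cy^{-2}.
\end{equation}

\subsection{The potential operator}

Write $\omega_p(y)=(1+y)^p$ for $y\ge0$. For $R\ge1$, let $\tau=\inf\{j\ge0:S_j\ge R\}$ and
$$q_R(x)=\E_x[\Pi_\tau],\qquad G_Rf(x)=\E_x\Big[\sum_{j<\tau}\Pi_jf(S_j)\Big].$$
For $x\ge0$, the number $q_R(x)$ is positive and nonincreasing in $R$. It is nondecreasing in $x$ because $\kappa$ is. The strong Markov property thus gives
\begin{equation}\label{super}
q_R(x)\ge q_L(x)\,q_R(L),\qquad 1\le L\le R .
\end{equation}

\begin{lemma}\label{L7}
For $x\ge0$ and $L,R\ge1$,
\begin{equation}\label{G1}
G1\le C\omega_2,\qquad q_R\le CR^{-3}\omega_3,\qquad G1_{[L,2L)}(x)\le CL^2q_L(x).
\end{equation}
For fixed $x\ge0$ and $\delta>0$, as $R\to\infty$,
\begin{gather}
G_R\,\omega_p(x)\le C_x\,R^{p+2}q_R(x),\qquad p=3,4,\label{Gp}\\
\E_x[\Pi_\tau;\,S_\tau>(1+\delta)R]\le C_x\,\Pb(X>R)+o(q_R(x)).\label{over}
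\end{gather}
\end{lemma}

\begin{proof}
Let $V(y)=A+y^p$ on $[0,\infty)$, with $p=2$ or $3$. We have $\E[(y+X)_+^2]\le y^2+\eta^2$ and $\E[(y+X)_+^3]\le y^3+3\eta^2y+C$. So $V-QV$ is at least $kV-\eta^2$ when $p=2$, and at least $kV-3\eta^2y-C$ when $p=3$. By Lemma \ref{L6}, these quantities exceed $\eta^2$ for large $y$, uniformly in $A\ge0$. Since $k$ is bounded below on compact sets, they exceed $\eta^2$ everywhere if $A$ is large.

Summing $Q^j(V-QV)$ for $p=2$ gives the first bound of \eqref{G1}. Stopping the supermartingale $\Pi_jV(S_j)$ at $\tau$ for $p=3$ gives the second. For the third, apply the strong Markov property at the first entrance in $[L,2L)$. The mean weight at that time is at most $q_L(x)$, and $G1\le CL^2$ on $[L,2L)$.

Next, let $B$ be a Brownian motion started from $1$, and let $\zeta$ be its exit time from $(s,2)$, where $0<s<1$. By Lemma \ref{L6} and Donsker's theorem,
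$$\liminf_{L\to\infty}q_{2L}(L)\ge\E\Big[\exp\Big(-6\int_0^\zeta\frac{dt}{B_t^2}\Big);\,B_\zeta=2\Big]=\frac{1-s^7}{16-s^7/8},$$
since $z^4$ and $z^{-3}$ solve $\frac12f''=6f/z^2$. Letting $s\to0$ and using \eqref{super}, we find $L_0\ge1$ such that
$$q_{2L}(x)\ge2^{-9/2}q_L(x)\qquad\text{for }L\ge L_0 .$$
Cover $[2L_0,R)$ by the intervals $[L,2L)$ with $L=2^{-i}R\ge L_0$ and $i\ge1$. By \eqref{G1}, their contribution to $G_R\omega_p(x)$ is at most
$$C\sum_{i\ge1}(2^{-i}R)^{p+2}\,2^{9i/2}q_R(x)\le CR^{p+2}q_R(x).$$
The interval $[0,2L_0)$ contributes at most $C\,G1(x)$, while $R^{9/2}q_R(x)$ is bounded below. This proves \eqref{Gp}.

Finally, distinguish whether or not $S_{\tau-1}\le\delta R$. The left-hand side of \eqref{over} is at most
$$G1(x)\,\Pb(X>R)+(\delta R)^{-3}G_R\omega_3(x)\,\Pb(X>\delta R).$$
The last term is $o(q_R(x))$ by \eqref{Gp} and \eqref{H}.
\end{proof}

\subsection{Trees of a given size}

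\begin{lemma}\label{L8}
For $N\ge1$ and $y\ge0$,
$$N^2f_N(y)\le C\omega_2(y)\qquad\text{and}\qquad b_N(y)\le C\min\big(1,\omega_4(y)/N\big).$$
\end{lemma}

\begin{proof}
Forgetting the constraint $\A$, we have $f_N\le CN^{-3/2}$ and $\alpha_i\le Ci^{-1/2}$. So the convolution $(\alpha*\alpha)_M$ is bounded uniformly in $M$ and $y$. Since $\sum_l\gamma_l\le\sigma^2$, we get $b_N\le C$. Equation \eqref{eqf} then gives $N^2f_N\le C\,G1\le C\omega_2$.

We now feed this bound back into $b_N$. It gives $(2N-1)f_N\le C\omega_2/N$ and $\alpha_i\le C\omega_2/i$. By Lemma \ref{L5}, $\sum_i\alpha_i\le PG1\le C\omega_2$. Therefore
$$(\alpha*\alpha)_M\le2\sum_{i\le M/2}\alpha_i\,\alpha_{M-i}\le C\omega_4/M,$$
and the terms of $b_N$ with $l<N/2$ sum to at most $C\omega_4/N$.

The terms with $l\ge N/2$ sum to at most $CN^{-1}\sum_ll\gamma_l$. The convexity of $g''$ gives $g'''(1-v)\le\sigma^2/v$, and $v\ge u\ge c/\omega_2$ by Lemma \ref{L6}. Hence
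$$\sum_ll\gamma_l=g'''(1-v)\sum_i\alpha_i\le C\omega_4 .\qedhere$$
\end{proof}

\section{The general case: proof of Theorem \ref{T1}}

In this section $x\ge0$ is fixed, constants may depend on $x$, and $q_R$ stands for $q_R(x)$ when no argument is shown. Consider the condition
\begin{equation}\label{C}
\Pb(X>R)=o(q_R)\qquad(R\to\infty).
\end{equation}
We shall prove that $(2)\Rightarrow\eqref{C}\Rightarrow(1)\Rightarrow(2)$.

\subsection{A new equation for $p_n$}

For $R>x$, let $K_R$ be the restriction of $N_x$ to the contexts whose hole is the first spine vertex with label at least $R$. Its mass is $q_R$. Put $\lambda_N=N^2\,\Pb(|T|=N)\sim c\sqrt N$, so that $N^2f_N=\lambda_Np_N$. Terms with $\lambda_N=0$ or $N\le0$ are understood to vanish.

\begin{proposition}\label{P9}
For $R$ large and any functional $F$ of the labelled tree with $|F|\le1$,
\begin{equation}\label{new}
\lambda_np_n(x)\,\overline\E{}^n_x[F]=\int\lambda_{n-m}\,p_{n-m}(y)\,\overline\E{}^{n-m}_y[F(\cx\oplus T)]\,K_R(d\cx)+O\Big(\frac{R^6q_R}n\Big).
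\end{equation}
\end{proposition}

\begin{proof}
Mark an ordered pair of vertices, and follow the path from the root to their most recent common ancestor. If this path contains a label at least $R$, cut the tree at the first such vertex. The two marks are then arbitrary vertices of the subtree, and these pairs produce the integral in \eqref{new}.

Let $N_x^R$ be the restriction of $N_x$ to the contexts whose spine stays in $[0,R)$. The remaining pairs contribute at most $\int b_{n-m}(y)\,dN_x^R$. Considering separately $m\le n/2$ and $m>n/2$ in Lemma \ref{L8}, we get
$$b_{n-m}(y)\le\frac Cn\big(\omega_4(y)+m\big).$$
By \eqref{side}, Lemma \ref{L5} and \eqref{G1}, a spine vertex with label $z$ and its side trees have mean total size at most $C\omega_2(z)$. Summing along the spine,
$$\int m\,dN_x^R\le C\,G_R(\omega_2\cdot QG1)(x)\le C\,G_R\omega_4(x).$$
Since $\int\omega_4(y)\,dN_x^R=G_R\omega_4(x)$, the result follows from \eqref{Gp}.
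\end{proof}

Taking $F=1$ and bounding $p_{n-m}$ by $1$, we obtain
\begin{equation}\label{upper}
p_n(x)\le Cq_R\qquad\text{for $R$ large and }n=\lfloor R^4\rfloor .
\end{equation}
As $\Pb(X>R)\le\Pb(X>n^{1/4})$, this proves that (2) implies \eqref{C}.

\subsection{Study of the limit}

Assume \eqref{C}. Fix $\delta\in(0,1/4)$ and $r\in(0,\delta/4)$, and let $n,R\to\infty$ with $R/a_n\to r$. The constants $C_\delta$ below do not depend on $r$. Call a context \emph{good} if
\begin{enumerate}[(a)]
\item $y\le(1+\delta)R$;
\item $m\le\delta n$;
\item its height is at most $\delta\sqrt n$ and its labels are at most $\delta a_n$.
\end{enumerate}
Under (a) and (b), we have $r-o(1)\le y/a_{n-m}\le(1+2\delta)r$ for large $n$. By \eqref{macro}, uniformly over such contexts,
\begin{equation}\label{sand}
(1-\delta)\varphi(r)-o(1)\le\frac{\lambda_{n-m}\,p_{n-m}(y)}{\lambda_n}\le\varphi((1+2\delta)r)+o(1).
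\end{equation}

\subsubsection{The bad contexts}
Under $K_R$ the length of the spine is $\tau$. The Markov property, \eqref{G1} and \eqref{Gp} give
$$\int\tau\,dK_R=G_R\big(q_R(\cdot)\big)(x)\le CR^{-3}G_R\omega_3(x)\le CR^2q_R .$$
Each spine vertex contributes at most $CR^2$ to the mean of $m$, so $\int m\,dK_R\le CR^4q_R$. There are three kinds of bad contexts.

Those which violate (a) have mass $o(q_R)$, by \eqref{over} and \eqref{C}. On them we use the bound $\lambda_{n-m}p_{n-m}(y)\le C\lambda_n$.

Those which satisfy (a) but not (b) have mass at most $C_\delta r^4q_R$, by Markov's inequality. On them, Lemma \ref{L8} gives $\lambda_{n-m}p_{n-m}(y)\le CR^2\le Cr^2\lambda_n$.

Finally, suppose that (a) and (b) hold but (c) fails. Then $\tau>\delta\sqrt n/2$, or some side tree has height greater than $\delta\sqrt n/2$, or some side tree has a label greater than $\delta a_n$. Let $z<R$, so that $z\le\delta a_n/3$ for large $n$. By \eqref{H}, \eqref{max} and the height estimate, an unconditioned tree rooted at $z+X$ has one of the last two properties with probability at most $C_\delta/\sqrt n$. By \eqref{side}, these contexts have mass at most
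$$C_\delta\,n^{-1/2}\int\tau\,dK_R\le C_\delta r^2q_R.$$
On them, \eqref{sand} and \eqref{LGW} give $\lambda_{n-m}p_{n-m}(y)\le Cr^4\lambda_n$ for large $n$.

To sum up, for large $n$ the good contexts have mass at least $(1-C_\delta r^2)q_R$. The bad contexts and the error term contribute at most $C_\delta r^6\lambda_nq_R$ to \eqref{new}.

\subsubsection{The asymptotics of $p_n(x)$}
Take $F=1$ in \eqref{new}. By \eqref{sand}, every limit point of $p_n(x)/q_R$ lies between
$$(1-\delta)(1-C_\delta r^2)\,\varphi(r)\qquad\text{and}\qquad\varphi((1+2\delta)r)+C_\delta r^6 .$$
Using \eqref{LGW}, and since $\delta$ is arbitrary, we conclude that
\begin{equation}\label{ratio}
\lim_{r\downarrow0}\ \limsup_{n\to\infty,\ R/a_n\to r}\ \Big|\frac{p_n(x)}{\frac2{21}r^4q_R}-1\Big|=0 .
\end{equation}
Fix $t>0$. Given $r$ and $R\to\infty$, choose $n$ such that $R/a_n\to r$. Comparing \eqref{ratio} for $(r,R)$ and for $(tr,tR)$, and letting $r\downarrow0$, we find that $q_{tR}/q_R\to t^{-4}$. Inserting this in \eqref{ratio} yields
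\begin{equation}\label{pq}
p_n(x)\sim\tfrac2{21}\,q_{a_n}(x).
\end{equation}
In particular $p_n(x)$ is regularly varying with index $-1$.

\subsubsection{The scaling limit}
Let $\cx$ be good, and let $T$ have $n-m$ vertices and root label $y$. The contour of $\cx\oplus T$ is that of $T$, shifted in height by $\tau$, with one piece added at each end. After rescaling, the two pieces have total duration at most $2\delta$, and their values and the shift are $O(\delta)$. The normalizations for the sizes $n$ and $n-m$ differ by factors in $[1-\delta,1]$. Hence
$$\|\X(\cx\oplus T)-\X(T)\|_\infty\le\Delta_\delta(\X(T)),$$
where
$$\Delta_\delta(f)=C\delta(1+\|f\|_\infty)+\sup_{|s-t|\le2\delta}|f(s)-f(t)|.$$
Let $\Phi$ be $1$-Lipschitz with $|\Phi|\le1$, and apply \eqref{new} to $F=\Phi(\X)$. The good contexts carry all but a fraction $C_\delta r^2$ of $\lambda_np_n(x)$. By \eqref{macro},
\begin{multline*}
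\limsup_{n\to\infty}\big|\overline\E{}^n_x[\Phi(\X)]-\E[\Phi(\Zb)]\big|\\
\le C_\delta r^2+\sup_{r\le r'\le2r}\Big(\big|\E[\Phi(\Zb_{r'})]-\E[\Phi(\Zb)]\big|+\E[2\wedge\Delta_\delta(\Zb_{r'})]\Big).
\end{multline*}
As $r\downarrow0$, the right-hand side tends to $\E[2\wedge\Delta_\delta(\Zb)]$, which tends to $0$ with $\delta$. This proves (1).

\subsection{Necessity of the condition}

Assume (1). Let $E_n$ be the event that the step from the root to its first child exceeds $n^{1/4}$. The tightness of $\X$ in $\mathcal C([0,1],\R^2)$ implies that $\overline\Pb{}^n_x(E_n)\to0$.

Choose $d\ge1$ with $\Pb(\xi=d)>0$. Consider the trees whose root has $d$ children, the last $d-1$ of which are leaves reached by nonnegative steps. Since $f_N$ is nondecreasing, they give
$$\Pb_x(\A\cap E_n,\ |T|=n)\ge c\,\Pb(X>n^{1/4})\,f_{n-d}(n^{1/4}).$$
By \eqref{macro}, $f_{n-d}(n^{1/4})\ge c\,\Pb(|T|=n)$ for large $n$. Hence $\Pb(X>n^{1/4})\le Cp_n(x)\,\overline\Pb{}^n_x(E_n)$, which is (2). \qed

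\section{The case $\E[X_-^4]<\infty$: proof of Theorem \ref{T2}}\label{S4}

In view of \eqref{pq}, it remains to find the asymptotics of $q_R(x)$. We correct the function $y^4$, which is harmonic for the Brownian limit of the killed walk, by a potential. This is the construction used by Denisov \& Wachtel \cite{DW} for walks in cones.

\subsection{An equation for $q_R$}

Let $M(R)=\E[(X_+\wedge R)^4]$. For $R\ge1$ and $0\le y<R$,
$$\E\big[(y+X\wedge R)_+^4\big]=y^4+6\eta^2y^2+M(R)+d_R(y),$$
where
\begin{multline*}
d_R(y)=4y^3\E[X\wedge R]+6y^2\big(\E[(X\wedge R)^2]-\eta^2\big)+4y\,\E[(X\wedge R)^3]\\+\E[X_-^4]-\E[(y+X)_-^4].
\end{multline*}
Since $\E|X|^3<\infty$, the first two expectations satisfy $\E[X\wedge R]=O(R^{-2})$ and $\E[(X\wedge R)^2]-\eta^2=O(R^{-1})$. So $|d_R(y)|\le C(1+y)$. By Lemma \ref{L6},
$$\kappa(y)\,\E\big[(y+X\wedge R)_+^4\big]-y^4=M(R)\kappa(y)+e_R(y),$$
with
$$|e_R(y)|\le C\bar e(y),\qquad\bar e(y)=(1+y)^2\eps(1+y).$$
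Moreover $e_R$ converges pointwise as $R\to\infty$.

Let $0\le x<R$ and $Y=S_{\tau-1}+(S_\tau-S_{\tau-1})\wedge R$. Before time $\tau$, a walk with nonzero weight makes no step larger than $R$. Dynkin's formula therefore gives
\begin{equation}\label{J}
J_R(x):=\E_x[\Pi_\tau Y^4]=x^4+M(R)\,G_R\kappa(x)+G_Re_R(x).
\end{equation}
On $\{\Pi_\tau>0\}$ we have $R\le Y\le\min(S_\tau,2R)$. By \eqref{over} and \eqref{H}, it follows that
\begin{equation}\label{Jq}
R^4q_R(x)\le J_R(x)\le(1+o(1))\,R^4q_R(x)+o(1)\qquad(R\to\infty).
\end{equation}

\subsection{Study of the limit}

Put $L_i=2^i(1+x)$ and $A_i=L_i^4q_{L_i}(x)$. By \eqref{eps} and \eqref{dini},
\begin{equation}\label{sum}
\sum_{i\ge0}\eps(L_i)\le C\int_{1+x}^\infty\eps(y)\,\frac{dy}y\le C .
\end{equation}
The function $\bar e$ is increasing, so \eqref{G1} yields
$$G\big(\bar e\,1_{[0,L_j)}\big)(x)\le C(1+x)^4\eps(L_0)+C\sum_{i<j}\eps(L_i)A_i .$$
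With \eqref{J} and \eqref{Jq}, this gives $A_j\le C(1+x)^4M(L_j)+C\sum_{i<j}\eps(L_i)A_i$. As $M$ is nondecreasing, Gronwall's lemma and \eqref{sum} imply that $A_j\le C(1+x)^4M(L_j)$. Hence, for $j\ge1$ and uniformly in $x$,
\begin{equation}\label{Ge}
G\big(\bar e\,1_{[0,L_j)}\big)(x)\le C(1+x)^4\sum_{i<j}\eps(L_i)M(L_i).
\end{equation}

Suppose first that $\E[X_+^4]<\infty$. Then $M$ is bounded, so $G\bar e(x)$ is finite, and it is $o(x^4)$ as $x\to\infty$. Write $H(y)=y^4$ for $y\ge0$. Dominated convergence in \eqref{J}, together with \eqref{Jq}, shows that
$$R^4q_R(x)\longrightarrow h(x):=H(x)+G(QH-H)(x),$$
and that $h(x)\sim x^4$ as $x\to\infty$. The function $h$ is nonnegative and satisfies $Qh=h$. It is positive for large $x$, hence for all $x\ge0$ since $h=Q^jh$.

Suppose now that $\E[X_+^4]=\infty$. Then $M(R)\to\infty$, and \eqref{sum} and \eqref{Ge} give $G_Re_R(x)=o(M(R))$. Therefore
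$$R^4q_R(x)\sim h_0(x)M(R),\qquad h_0=G\kappa>0.$$
By \eqref{H}, $M(tR)-M(R)\to0$ for every $t>0$. So $M(a_n)\sim M(n^{1/4})=\E[\min(X_+^4,n)]$.

In both cases $\liminf R^4q_R(x)>0$, so \eqref{H} implies \eqref{C}. Theorem \ref{T2} follows from \eqref{pq}, since $\frac2{21}a_n^{-4}=\sigma^2/(42\eta^4n)$. \qed

\subsection{The local limit}

We prove Corollary \ref{C3}. Let $\mathcal F_j$ be generated by the labelled tree up to generation $j$. On $\mathcal F_j$, the density of $\overline\Pb{}^n_x$ with respect to $\Pb_x$ is $\Pb_x(\A,|T|=n\mid\mathcal F_j)/f_n(x)$.

Fix $m_0$, and keep only the trees in which the subtree of some vertex $w$ of generation $j$ contains all but at most $m_0$ vertices. For $n>2m_0$, these events are disjoint for distinct $w$. By Theorem \ref{T2}, $f_{n-m}(y)/f_n(x)\to h(y)/h(x)$ for fixed $m$ and $y\ge0$. Letting $n\to\infty$ and then $m_0\to\infty$, we see that the lower limit of the densities is at least $D_j$. On the other hand, the spine decomposition of Section \ref{S13} gives $\E_x[D_j]=Q^jh(x)/h(x)=1$. By Scheff\'e's lemma, the densities converge to $D_j$ in $L^1$. \qed

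\section{The remaining cases: proof of Theorem \ref{T4}}

\subsection{The symmetric case}

Let $W(y)=u(y-1)-u(y)$. This function takes values in $[0,1]$ and vanishes on $(-\infty,0)$. For $y\ge1$, \eqref{equ} and the concavity of $\Gamma$ give
$$W(y)\le\Gamma'(v(y))\,\big(v(y-1)-v(y)\big)=QW(y).$$
Thus $W\le1_{[0,1)}+QW$. Since $Q^j1\to0$, iteration gives $W\le G1_{[0,1)}$.

When $X$ is symmetric, $Q$ is symmetric with respect to the measure $dy/\kappa(y)$ on $[0,\infty)$, and $\kappa(0)\le\kappa\le1$. By Lemma \ref{L6} and \eqref{G1}, for large $R$,
$$\frac c{R^2}\le u(R)-u(2R-1)\le\int_R^{2R}W(y)\,dy\le C\int_0^1G1_{[R,2R)}(y)\,dy\le CR^2q_R(1).$$
By \eqref{super}, $q_R(x)\ge q_1(0)q_R(1)\ge cR^{-4}$ for every $x\ge0$. So \eqref{H} implies \eqref{C}, which proves Point (1).

\subsection{A counterexample}

Let $R_j=\exp(e^{j^2})$ and let $y_1$ be large. Choose $X$ such that
$$\Pb(X<-y)=\frac1{y^4\log y}\quad(y\ge y_1),\qquad\Pb(X=R_j)=2^{-j}R_j^{-4}\quad(j\ge1),$$
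and put the remaining mass at the point of $[-1,1]$ which makes $X$ centered. Then \eqref{H} holds and $\E[X_+^4]<\infty$. The left tail will increase the killing rate, to the point where a single step of size $R_j$ competes with all other ways of escaping.

\subsubsection{A lower bound on $k$}
Since $\E[\xi^3]<\infty$, we have $\psi(t)=\frac12\sigma^2t^2+O(t^3)$ and $\psi'(t)=\sigma^2t+O(t^2)$. Let $\beta=\sigma^2/(36\eta^4)$ and
$$W(y)=\frac{6\eta^2}{\sigma^2y^2}\Big(1+\frac\beta{\log y}\Big),\qquad\widetilde W(y)=\E\big[W(y+X);|X|\le y/2\big]+\Pb(X<-y).$$
By Taylor's formula, as $y\to\infty$,
$$\widetilde W-W=\frac{18\eta^4}{\sigma^2y^4}\Big(1+\frac{3\beta+o(1)}{\log y}\Big),\qquad\psi(\widetilde W)=\frac{18\eta^4}{\sigma^2y^4}\Big(1+\frac{2\beta+o(1)}{\log y}\Big).$$
So we may fix $y_0$ such that $\Gamma(\widetilde W)\ge W$ on $[y_0,\infty)$ and $W\le1$ on $[y_0/2,\infty)$. Let $u_1(y)=W(y+y_0)$ for $y\ge0$, and $u_1=1$ on $(-\infty,0)$. For $y\ge0$ we have $Pu_1(y)\ge\widetilde W(y+y_0)$, hence $u_1(y)\le\Gamma(Pu_1(y))$. The comparison principle of Lemma \ref{L6} gives $u\ge u_1$. As $k\ge\psi'(u)$,
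\begin{equation}\label{klow}
k(y)\ge\frac{6\eta^2}{y^2}\Big(1+\frac{\beta+o(1)}{\log y}\Big).
\end{equation}

\subsubsection{An upper bound on $q_R$}
Let $V(y)=y^4\log^\beta(e+y)$ for $y\ge0$. Then
$$\frac{\eta^2}2V''(y)=\frac{6\eta^2}{y^2}\,V(y)\Big(1+\frac{7\beta/12+o(1)}{\log y}\Big).$$
Since $7/12<1$, Taylor's formula and \eqref{klow} show that $\kappa(y)\,\E[V(y+X);X\le y/2]\le V(y)$ for large $y$. Here the steps $X<-y/2$ contribute at most $V(y)\Pb(X<-y/2)$, which is negligible.

Let $V_R=V(\cdot\wedge R)$. On $\{X>y/2\}$ we have $V_R(y+X)\le CV_R(X)$. Hence $QV_R\le V_R+C(1+\E[V_R(X)])$ on $[0,R)$, and Dynkin's formula gives
$$V(R)\,q_R(x)\le V(x)+C\big(1+\E[V_R(X)]\big)\,G1(x).$$
Now take $R=R_j/2$. Then $V(R)\Pb(X>R)\ge c\,2^{-j}e^{\beta j^2}$, and therefore
$$1+\E[V_R(X)]\le C+C\sum_{i<j}2^{-i}e^{\beta i^2}+V(R)\Pb(X>R)\le C\,V(R)\Pb(X>R).$$
We conclude that $q_R(x)\le C_x\Pb(X>R)$. By \eqref{upper}, along the sequence $n=\lfloor(R_j/2)^4\rfloor$,
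$$p_n(x)\le C_x\,\Pb(X>n^{1/4}).$$
So assertion (2) of Theorem \ref{T1} fails, and by \eqref{H}, $n\,p_n(x)\to0$ along this sequence. \qed

\end{document}
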